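\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\veck{\mathbf k}
\def\vecq{\mathbf q}
\def\cG{\mathcal G}
\def\heps{\widehat\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\rm av}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}

\begin{document}
\title{Diffusion and localization in a random potential: A convergent conserving theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct approximations for noninteracting electrons in a random potential that obey the dynamical Ward identity and whose static diffusion constant converges to the exact one. An arbitrary approximate two-particle Green function is corrected at complex energies and returned to the real axis by a local vertex. We derive its diffusion pole with a remainder estimate and bound the error of the conductivity by the error of the input. With finite clusters as input, the theory is also causal and has non-negative probabilities. One self-consistent equation with a unique solution then yields a continuous metal-insulator transition. For a bounded distribution of the potential with a bounded density we prove, in any dimension, that an energy is exponentially localized if and only if it is insulating in one sufficiently large cluster. The self-consistent conductivity tends to the exact Kubo value wherever that value is finite and positive.
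\end{abstract}
\maketitle

\section{Introduction}

An electron in a disordered crystal obeys a reversible wave equation, yet over long distances its averaged density spreads diffusively. Linear-response theory connects the two descriptions through the averaged product of two resolvents. Anderson showed that diffusion may stop altogether when the disorder is strong.\cite{Anderson} A quantitative theory must therefore conserve probability, which gives rise to the diffusion pole, and retain the interference that can remove this pole.

One line of research studies the exact model. Localization has been proved at strong disorder\cite{AM} and can be recognized in finite volumes.\cite{ASFH} Recent preprints report absolutely continuous spectrum at weak disorder in dimensions $d\ge3$\cite{OpenAI} and propose a proof of a finite positive conductivity in $d=3$.\cite{Gao} These works do not supply approximations for general disorder.

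A second line builds such approximations. The coherent-potential approximation (CPA) is conserving\cite{Velicky} and has causal cluster extensions,\cite{Mills,Jarrell} but it does not describe localization. The self-consistent theory of Vollhardt and W\"olfle\cite{VW} and the typical-medium cluster theory\cite{Ekuma} produce a transition, and their accuracy is judged numerically. Finite-volume Kubo formulas converge at a fixed relaxation rate,\cite{Prodan} but they do not define a conserving two-particle function.

Jani\v s and Koloren\v c\cite{JK} showed how to turn any approximate irreducible vertex into one that satisfies the Ward identity. They extracted the diffusion pole and the diffusion constant by a low-energy expansion. Their projection divides by $\langle\Delta G^2\rangle$, the momentum average of a complex square. It comes with no guarantee that the result is analytic, that its probabilities are non-negative, or that its diffusion constant is near the exact one. They also left open a vertex criterion for localization and the construction of a conserving approximation that describes the transition.

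Our aim is a conserving theory with a controlled error. We restore the Ward identity for an arbitrary input, derive the pole, and bound the error of the conductivity. For cluster inputs we prove causality, positivity and convergence of the static diffusion constant. We then add a self-consistency condition and prove that its insulating phase converges to the exact region of exponential localization.

Several ingredients are known. Our local vertex is a lattice form of Mermin's number-conserving relaxation term.\cite{Mermin} It is also the CPA vertex of the Lloyd model\cite{Lloyd,NS} and is closely related to dephasing by voltage probes.\cite{Buttiker} A self-consistent dephasing rate was used in Ref.~\onlinecite{Loring}, and the scale we choose for it goes back to Thouless.\cite{Thouless} The localization proofs rest on Refs.~\onlinecite{ASFH} and \onlinecite{Graf}. Our contribution is the restoration scheme with its error bound, the self-consistent equation, and the proofs of positivity and convergence.

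Section II fixes the notation and the consistency conditions. The Ward identity is established in Sec.~III and the diffusion pole in Sec.~IV. Section V treats the static limit and the localization transition, and Sec.~VI discusses the scope of the results.

\section{Definitions, notation and consistency conditions}

We consider $H=\heps+V$ on $\mathbb Z^d$. The hopping has dispersion $\epsilon_\veck=2\sum_\nu\cos k_\nu$, the site energies $V_x$ are independent and identically distributed, and $\hbar=e=1$. Distances $|x|$ are measured in the maximum norm. With $\cG(z)=(z-H)^{-1}$, the averaged Green functions are
\begin{equation}
G_{xy}(z)=\av{\cG_{xy}(z)},\qquad
K_{xy,y'x'}(z_1,z_2)=\av{\cG_{xy}(z_1)\,\cG_{y'x'}(z_2)} .
\end{equation}
In momentum space $G_\veck=(z-\epsilon_\veck-\Sigma_\veck)^{-1}$. Brackets without a subscript denote the Brillouin-zone average, and $g(z)=\langle G_\veck(z)\rangle$.

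The two-particle function maps a matrix $B_{yy'}$ to $\sum_{yy'}K_{xy,y'x'}B_{yy'}$. On matrices $\sum_\veck f_\veck\ket{\veck_+}\bra{\veck_-}$ with $\veck_\pm=\veck\pm\vecq/2$ it acts as an operator $K(z_1,z_2;\vecq)$ on the function $f$. We write $\bra fK\ket{f'}=\langle f\,Kf'\rangle$, without complex conjugation, and use the norm $\|f\|^2=\langle|f|^2\rangle$. The constant function $\ket1$ represents the diagonal matrix $e^{i\vecq\cdot x}$. The electron-hole correlation function is
\begin{equation}\label{eq:chi}
\bra1K\ket1=\sum_xe^{i\vecq\cdot x}\chi_x,\qquad \chi_x=K_{0x,x0}.
\end{equation}

For any diagonal matrix $u$ the resolvents satisfy
\begin{equation}\label{eq:operatorWI}
\cG(z_1)u-u\,\cG(z_2)=\cG(z_1)\left\{(z_2-z_1)u+[\heps,u]\right\}\cG(z_2).
\end{equation}
Averaging with $u=e^{\pm i\vecq\cdot x}$, in both orders of the energies, gives the dynamical Ward identity\cite{JKS}
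\begin{equation}\label{eq:WI}
K\ket a=-\ket{\Delta G},\qquad \bra aK=-\bra{\Delta G},\qquad a_\veck=z_1-z_2-\Delta\epsilon_\veck .
\end{equation}
Here $\Delta G_\veck=G_{\veck_+}(z_1)-G_{\veck_-}(z_2)$, and $\Delta\epsilon$ and $\Delta\Sigma$ are defined in the same way. Wherever $K$ is invertible, the Bethe-Salpeter equation $K^{-1}=(G_{\veck_+}G_{\veck_-})^{-1}-\Lambda$ defines the irreducible vertex $\Lambda$. Since $\Delta G/(G_{\veck_+}G_{\veck_-})=\Delta\Sigma-a$, Eq.~\eqref{eq:WI} is then equivalent to the Vollhardt-W\"olfle identity $\Delta\Sigma=\Lambda\,\Delta G$ and its transpose.

An approximation, or \emph{input}, is a pair $(G,K)$ with the lattice, exchange and conjugation symmetries of the exact functions. We assume that its self-energy is causal, $\Im\Sigma_\veck(z)\le0$ for $\Im z>0$. For nonreal energies, $K$ is a bounded operator, and $G$ and $K$ are analytic in the energies and continuously differentiable in the momenta.

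We call an approximation \emph{consistent} if it also obeys Eq.~\eqref{eq:WI} and is \emph{positive}. Positivity means that
\begin{equation}\label{eq:positivity}
K_{xy,y'x'}(z,\bar z')-G_{xy}(z)\,G_{y'x'}(\bar z')
\end{equation}
is a positive semidefinite matrix in the labels $(x,y,z)$ and $(x',y',z')$. In the exact theory this is the covariance matrix of the resolvent. Positivity implies that the probabilities $\chi_x(z,\bar z)$ are non-negative.

From now on exact quantities carry a circle. The Kubo-Greenwood conductivity and the density of states at resolution $\eta>0$ are
\begin{equation}\label{eq:Kubo}
\sigma^\circ(E,\eta)=\frac{\eta^2}\pi\sum_xx_1^2\av{|\cG^\circ_{x0}(E+i\eta)|^2},\qquad
n^\circ(E,\eta)=-\frac1\pi\Im g^\circ(E+i\eta).
\end{equation}
Their limits for $\eta\to0$, where they exist, are $\sigma^\circ(E)$ and $n^\circ(E)$. The exact diffusion constant is $D^\circ(E)=\sigma^\circ(E)/n^\circ(E)$.

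\section{Establishing the Ward identity without small denominators}

\subsection{Correction at complex energies}

We fix $\eta>0$. For $\Im z_1>0>\Im z_2$ we set
\begin{equation}
w_1=z_1+i\eta,\qquad w_2=z_2-i\eta,\qquad\omega=z_1-z_2,\qquad\Omega=\omega+2i\eta ,
\end{equation}
and evaluate the input at $w_1,w_2$. At these energies the Ward identity contains $\tilde a=a+2i\eta$. Its left and right defects are
\begin{equation}
\bra{r'}=\bra{\tilde a}K+\bra{\Delta G},\qquad \ket r=K\ket{\tilde a}+\ket{\Delta G}.
\end{equation}
They satisfy $\langle\tilde ar\rangle=\langle r'\tilde a\rangle$. Moreover $\langle\tilde a\rangle=\Omega$, because $\langle\Delta\epsilon\rangle=0$. It follows by substitution that
\begin{equation}\label{eq:Ktilde}
\widetilde K=K-\frac{\ket r\bra1+\ket1\bra{r'}}\Omega+\frac{\langle\tilde ar\rangle}{\Omega^2}\ket1\bra1
\end{equation}
obeys $\widetilde K\ket{\tilde a}=-\ket{\Delta G}$ and $\bra{\tilde a}\widetilde K=-\bra{\Delta G}$. The correction has the same algebraic form as that of Ref.~\onlinecite{JK}, but it acts on $K$ and its only denominator satisfies $|\Omega|\ge2\eta$. It vanishes if the input is already conserving.

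\subsection{Return to the real axis}

The shift of the energies removes probability at the rate $2\eta$. We return this probability to the site where it was lost. With $\Delta g=g(w_1)-g(w_2)$ and $\chi=\bra1\widetilde K\ket1$, we define
\begin{subequations}\label{eq:output}
\begin{gather}
G^\eta_\veck(z_1)=G_\veck(w_1),\qquad\Sigma^\eta_\veck(z_1)=\Sigma_\veck(w_1)-i\eta,\\
K^\eta(z_1,z_2;\vecq)=\widetilde K+\frac{\lambda\,\widetilde K\ket1\bra1\widetilde K}{1-\lambda\chi},\qquad
\lambda=-\frac{2i\eta}{\Delta g},
\end{gather}
\end{subequations}
and $G^\eta_\veck(z_2)=G_\veck(w_2)$. The new self-energy is causal, and $\lambda$ is analytic because $\Im\Delta g<0$. In the Bethe-Salpeter equation this step adds the local term $\lambda$ to the irreducible vertex of $\widetilde K$.

To check conservation we use $a=\tilde a-2i\eta$, which gives
\begin{equation}
\widetilde K\ket a=-\ket{\Delta G}-2i\eta\widetilde K\ket1,\qquad
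\bra1\widetilde K\ket a=-\Delta g\,(1-\lambda\chi).
\end{equation}
Hence $K^\eta\ket a=-\ket{\Delta G}-(2i\eta+\lambda\Delta g)\widetilde K\ket1=-\ket{\Delta G}$. The left identity follows in the same way.

\emph{For every input, the functions~\eqref{eq:output} obey the dynamical Ward identity at all $\vecq$ and $\Im z_1>0>\Im z_2$. Their only possible singularities there are zeros of the scalar function $1-\lambda\chi$.}

\subsection{Causality and positivity}

Let the input now be consistent, so that $\widetilde K=K$. We define $K^\eta$ for $\Im z_1<0<\Im z_2$ by exchange symmetry. For two energies in the same half-plane we shift both away from the real axis by $\eta$ and add no vertex. Their difference is unchanged, so Eq.~\eqref{eq:WI} holds there as well.

The Ward identity at $q=0$ gives $\sum_x\chi_x(w,\bar w)=|\Im g(w)/\Im w|$. Positivity and the Cauchy-Schwarz inequality then yield
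\begin{equation}
\sum_x|\chi_x(w_1,w_2)|\le\left|\frac{\Im g(w_1)\,\Im g(w_2)}{\Im w_1\,\Im w_2}\right|^{1/2}.
\end{equation}
Since $|\Delta g|\ge2|\Im g(w_1)\Im g(w_2)|^{1/2}$, we obtain
\begin{equation}\label{eq:contraction}
|\lambda|\sum_x|\chi_x|\le\frac\eta{|\Im w_1\,\Im w_2|^{1/2}}<1 .
\end{equation}
Thus $1-\lambda\chi$ has no zero, and $K^\eta$ is analytic for all nonreal energies.

By Eq.~\eqref{eq:contraction}, the term added to $K$ is an absolutely convergent series in real space,
\begin{equation}\label{eq:series}
\sum_{m\ge1}\lambda^m\sum_{u_1,\dots,u_m}K_{xu_1,u_1x'}\,K_{u_1u_2,u_2u_1}\cdots K_{u_my,y'u_m}.
\end{equation}
Put $z_1=z$ and $z_2=\bar z'$ with $z,z'$ in the upper half-plane, and let $w,w'$ be the shifted energies. For fixed $u_1,\dots,u_m$ each factor $K$ is positive semidefinite in the labels $(x,y,z)$ and $(x',y',z')$. So is the local vertex, because $\Re[ig(w)]>0$ and
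\begin{equation}
\lambda=2\eta\int_0^\infty dt\;e^{-itg(w)}\,\overline{e^{-itg(w')}} .
\end{equation}
Entrywise products and sums of positive semidefinite matrices are positive semidefinite, so the series~\eqref{eq:series} has this property. The same argument applies in the lower half-plane. No term is added when $z$ and $z'$ lie in different half-planes. The matrix~\eqref{eq:positivity} is therefore changed only by a positive block-diagonal part.

\emph{A consistent input gives a consistent output for every $\eta>0$.}

\section{Singular behavior of the two-particle function}

\subsection{Diffusion pole}

We return to an arbitrary input and take $z_{1,2}=E\pm\omega/2$ with $\Im\omega\ge0$. Inserting $\Omega\ket1=\ket{\tilde a}+\ket{\Delta\epsilon}$ on both sides of $\widetilde K$ and using its Ward identity, we find
\begin{equation}\label{eq:J}
\Omega^2\chi=-\Omega\,\Delta g+J,\qquad
J=\bra{\Delta\epsilon}K\ket{\Delta\epsilon}-\langle\Delta\epsilon\,\Delta G\rangle .
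\end{equation}
The uncorrected $K$ appears in $J$ because $\langle\Delta\epsilon\rangle=0$ annihilates the added terms in Eq.~\eqref{eq:Ktilde}. Equation~\eqref{eq:output} takes the exact form
\begin{equation}\label{eq:exactpole}
K^\eta=\widetilde K-\frac{2\eta\,\Omega}{\Delta g}\,\frac{\widetilde K\ket1\bra1\widetilde K}{\mathcal N},\qquad
\mathcal N=-i\omega+\frac{2\eta J}{\Omega\,\Delta g}.
\end{equation}
All ingredients are evaluated away from the real axis and can be expanded.

A prime will denote the derivative with respect to $k_1$, and $v=\epsilon'$. Shifting the integration variable and using the cubic symmetry gives
\begin{equation}
\langle\Delta\epsilon\,\Delta G\rangle=-\tfrac12q^2\langle\epsilon''[G(w_1)+G(w_2)]\rangle+O(q^4).
\end{equation}
Hence $J=2\pi\sigma q^2+O(q^3+|\omega|q^2)$, where
\begin{equation}\label{eq:sigma}
2\pi\sigma=\bra vK(E+i\eta,E-i\eta;\mathbf0)\ket v+\langle\epsilon''\,\Re G(E+i\eta)\rangle .
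\end{equation}
Let $n=-\Im g(E+i\eta)/\pi$ and $D=\sigma/n$. Since $\Delta g=-2\pi in+O(\omega)$, we have
\begin{equation}
\mathcal N=-i\omega+Dq^2+O(q^3+|\omega|q^2),\qquad
\widetilde K\ket1=\frac{\widetilde K\ket{\Delta\epsilon}-\ket{\Delta G}}\Omega=-\frac{\ket{\Im G}}\eta+O(q+|\omega|).
\end{equation}
If $D>0$, then $|-i\omega+Dq^2|\ge\max(|\omega|,Dq^2)$, so the relative correction to $\mathcal N$ is $O(q)$. We arrive at
\begin{equation}\label{eq:pole}
K^\eta=\frac{\dfrac2{\pi n}\ket{\Im G}\bra{\Im G}+O(q+|\omega|)}{-i\omega+Dq^2},\qquad
\bra1K^\eta\ket1=\frac{2\pi n+O(q+|\omega|)}{-i\omega+Dq^2},
\end{equation}
where the first remainder is bounded in operator norm at fixed $\eta$.

\emph{Whenever $\sigma>0$, the restored theory has a diffusion pole with the full weight $2\pi n$ and diffusion constant $D=\sigma/n$.}

\subsection{Kubo formula and its error}

For a consistent input, Eq.~\eqref{eq:J} at $\omega=0$ reads $J=4\eta^2[\chi(\mathbf0)-\chi(\vecq)]$. With Eq.~\eqref{eq:chi} this gives
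\begin{equation}\label{eq:sigmareal}
\sigma=\frac{\eta^2}\pi\sum_xx_1^2\chi_x\ge0,\qquad
D=\eta\,\frac{\sum_xx_1^2\chi_x}{\sum_x\chi_x}.
\end{equation}
In particular, Eq.~\eqref{eq:sigma} applied to the exact functions gives $\sigma^\circ(E,\eta)$. That equation is linear in $K$ and $G$, and $\langle v^2\rangle=\langle(\epsilon'')^2\rangle=2$. Therefore every input satisfies
\begin{equation}\label{eq:error}
|\sigma-\sigma^\circ(E,\eta)|\le\frac1\pi\left(\|K-K^\circ\|+\|G-G^\circ\|\right),
\end{equation}
with the norms taken at $E\pm i\eta$ and $q=0$.

\emph{Restoring the Ward identity does not amplify the error of the input. Any scheme that converges in these norms at complex energies yields conserving theories with $\sigma\to\sigma^\circ(E)$, provided this limit exists and $\eta$ is sent to zero slowly enough.}

Equation~\eqref{eq:sigma} differs in general from the formula of Ref.~\onlinecite{JK}. To compare them, let $G,\Sigma$ be the output functions at $E$, and suppose $K^{-1}=|G|^{-2}-\Lambda$ on odd functions. From $G'=G^2(v+\Sigma')$ and $\Im G=|G|^2\Im\Sigma$ we get
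\begin{equation}
K^{-1}\Re G'=v-2h-p,\qquad h=\Im\Sigma\;\Im[G(v+\Sigma')],\qquad p=\Lambda\,\Re G'-\Re\Sigma' .
\end{equation}
Since $\langle\epsilon''\Re G\rangle=-\langle v\,\Re G'\rangle$, it follows that
\begin{equation}
\pi\sigma=\bra vK\ket h+\tfrac12\bra vK\ket p .
\end{equation}
The first term is the result of Ref.~\onlinecite{JK}, where the vertex is assumed to have no term linear in $\vecq$. Under that assumption the Ward identity forces $p=0$, which need not hold. For example, an energy-independent vertex $\Lambda(\veck+\veck')$ with $\Sigma=\Lambda G$ gives $p=-2\Re\Sigma'$ after an integration by parts.

\section{Static diffusion constant and Anderson localization}

\subsection{Cluster input and convergence}

We now choose a consistent input that requires only finite matrices. We place infinitely high walls on lattice planes with period $2L+2$ in every direction, and average over all shifts of this grid. The walls cut the lattice into copies of the cube $\mathcal B=\{|x|\le L\}$, $L\ge1$. Let $Q$ project onto the wall sites, whose density is $f\le d/(2L+2)$. Let $\cG^L$ be the resolvent of $H$ restricted to the other sites, extended by zero.

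The averages of $\cG^L$ are translation invariant and have the lattice symmetries. They contain all scattering processes inside a cube, including the maximally crossed ones. The input is consistent for the following reasons. Equation~\eqref{eq:operatorWI} holds for $\cG^L$ because $u$ commutes with $Q$. The matrix~\eqref{eq:positivity} is a covariance. The function $G_\veck$ is the Stieltjes transform of a positive measure of mass at most one, so $\Im G_\veck^{-1}\ge\Im z$ for $\Im z>0$. Finally, $\|K\|\le|\Im z_1\Im z_2|^{-1}$, and $K$ is smooth in $\vecq$, which only shifts the momentum in the hopping.

We write $\sigma_L,n_L,D_L$ for the parameters of the pole. They are strictly positive, because the resolvent equation at a neighboring site forbids a column of $\cG^L$ inside a cube to be supported on one site.

To estimate their error we use $(z-H)\cG^L=1-Q-Q\heps\,\cG^L$, that is,
\begin{equation}\label{eq:geometric}
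\cG^L=\cG^\circ-\cG^\circ Q\,(1+\heps\,\cG^L).
\end{equation}
The trace per site $\tau(B)=\av{B_{00}}$ is cyclic on translation-covariant operators. Thus $|\tau(BQB')|\le f\|B\|\|B'\|$.

Let $X$ be the operator of the coordinate $x_1$. At $z=E+i\eta$ the operator $Y=[X,\cG]=\cG[X,\heps]\cG$ has norm at most $2/\eta^2$, and $\pi\sigma=\eta^2\tau(YY^\dagger)$. This holds both with and without walls. From Eq.~\eqref{eq:geometric},
\begin{equation}
Y^L-Y^\circ=-Y^\circ Q\,(1+\heps\,\cG^L)-\cG^\circ Q\left([X,\heps]\cG^L+\heps\,Y^L\right).
\end{equation}
Each term contains $Q$, and the products of the remaining norms add up to at most $4(\eta+2d)/\eta^3$. We conclude that
\begin{equation}\label{eq:finite}
|\sigma_L(E,\eta)-\sigma^\circ(E,\eta)|\le\frac{8d\,(\eta+2d)}{\pi L\eta^3},\qquad
|n_L(E,\eta)-n^\circ(E,\eta)|\le\frac{d\,(\eta+2d)}{2\pi L\eta^2}.
\end{equation}

\emph{For any distribution of the site energies, the choice $\eta=L^{-1/4}$ gives consistent theories with a diffusion pole and $\sigma_L=\sigma^\circ(E,L^{-1/4})+O(L^{-1/4})$, uniformly in $E$. Hence $\sigma_L\to\sigma^\circ(E)$ wherever the latter exists, and $D_L\to D^\circ(E)$ if also $0<n^\circ(E)<\infty$.}

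\subsection{Self-consistent local vertex}

With a prescribed $\eta$ every approximation is metallic. A sharp transition appears when the two-particle function determines $\eta$. From now on $V_x$ has a density $\rho\le\rho_\infty$ with bounded support.

We choose a coherence length $\ell\ge2$ and set $S(x)=\sinh(|x|/\ell)$. Let $\psi_y(x)=\cG^{\mathcal B}_{x0}(E+iy)$ be the wave emitted from the center of the cube. Define
\begin{equation}\label{eq:F}
W(y)=y\av{\|S\psi_y\|^2},\qquad F(E,\eta)=\int_\eta^\infty W(y)\,dy .
\end{equation}
The self-consistent rate $\eta_L(E)$ is given by
\begin{equation}\label{eq:SC}
F(E,\eta_L)=1\quad\text{if }F(E,0)>1,\qquad\eta_L=0\quad\text{if }F(E,0)\le1 .
\end{equation}
The weight $S^2$ grows rapidly beyond the distance $\ell$. The equation thus lets an electron lose its phase after it has traveled about this far, which for diffusive motion suggests the Thouless rate $D/\ell^2$. We do not use this estimate in the proofs. For each Fermi energy, $\eta_L$ is a constant in Eq.~\eqref{eq:output}, so the results of Secs.~III and IV apply.

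We need two bounds on $W$. Averaging over $V_0$ gives Wegner's estimate\cite{Wegner}
\begin{equation}\label{eq:Wegner}
y\av{\|\psi_y\|^2}=\av{|\Im\cG^{\mathcal B}_{00}|}\le\pi\rho_\infty ,
\end{equation}
so $W$ is bounded at fixed $L$.

Next, neighboring sites satisfy $|S(x)-S(x')|\le(2/\ell)[1+S(x')]$. Since $S(0)=0$, we have $S\psi_y=\cG^{\mathcal B}[S,\heps]\psi_y$, and therefore
\begin{equation}
\|S\psi_y\|\le\frac{4d}{\ell y}\left(\frac1y+\|S\psi_y\|\right).
\end{equation}
It follows that
\begin{equation}\label{eq:largey}
W(y)\le\frac{64d^2}{\ell^2y^3}\quad\text{for }y\ge\frac{8d}\ell,\qquad F(E,8d/\ell)\le\frac12 .
\end{equation}

By dominated convergence, $F$ is finite and jointly continuous for $\eta\ge0$. It decreases strictly in $\eta$ because $W>0$. Equation~\eqref{eq:SC} thus has a unique solution. This solution is continuous in $E$ and satisfies $\eta_L<8d/\ell$.

For $\eta_L>0$, Eq.~\eqref{eq:sigmareal} gives $0<D_L\le4L^2\eta_L$. For $\eta_L=0$ we have $\lambda=0$, and the theory is the cluster input itself. Its diffusion constant at frequency $\omega=2iy$ is $y\sum_xx_1^2\chi_x/\sum_x\chi_x\le4L^2y$, which vanishes in the static limit.

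\emph{The self-consistent theory is causal, conserving and positive at every Fermi energy. Its diffusion constant $D_L(E)$ is continuous, positive where $F(E,0)>1$, and zero where $F(E,0)\le1$.}

\subsection{Criterion of localization}

In the rest of the paper $\ell=L^{1/10}$. We call $E$ \emph{localized} if there are $s\in(0,1)$ and $A,\mu>0$ such that
\begin{equation}\label{eq:loc}
\av{|\cG^\circ_{0x}(E+iy)|^s}\le Ae^{-\mu|x|}\qquad\text{for all }x\text{ and }y>0 .
\end{equation}
This is the standard fractional-moment condition. It implies pure point spectrum and dynamical localization near $E$.\cite{AM,ASFH}

We use two results of Ref.~\onlinecite{ASFH}, both valid for our $\rho$. The first, Lemma 2.1 there, is the bound
\begin{equation}\label{eq:apriori}
\av{|\cG_{xx'}(z)|^s}\le C_s,\qquad0<s<1,
\end{equation}
for all regions, sites and energies. The second is Theorem 1.2 there, with the remark that follows it. Let $s<1/4$ and let $\partial$ be the set of bonds $(u,u')$ leaving $\mathcal B$. There is a constant $c$, depending only on $s$ and $\rho$, such that
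\begin{equation}\label{eq:ASFH}
(1+c|\partial|)^2\sum_{(u,u')\in\partial}\av{|\cG^{\mathcal B}_{0u}(z)|^s}\le\frac12
\end{equation}
implies $\av{|\cG^\circ_{0x}(z)|^s}\le Ae^{-\mu|x|}$. The constants $A,\mu$ can be taken the same for all $z$ satisfying Eq.~\eqref{eq:ASFH}.

Suppose first that $\eta_L(E)=0$, and put $\delta=[\sinh(L/\ell)]^{-1/2}$. For every boundary site $u$, the inequality $F(E,0)\le1$ gives
\begin{equation}
\int_0^\infty y\av{|\psi_y(u)|^2}dy\le\delta^4 .
\end{equation}
Hence for any $y>0$ there is $y_0\in[y+\delta,y+2\delta]$ with $\av{|\psi_{y_0}(u)|^2}\le\delta^2$. The resolvent identity reads $\psi_y=\psi_{y_0}+i(y_0-y)\cG^{\mathcal B}(E+iy)\psi_{y_0}$. With $s=1/5$, the Cauchy-Schwarz inequality and Eq.~\eqref{eq:apriori} yield
\begin{equation}
\av{|\psi_y(u)|^s}\le\delta^s+(2\delta)^s(2L+1)^dC_{2s}.
\end{equation}
The right-hand side is independent of $E$ and $y$ and decays faster than any power of $L$. Thus Eq.~\eqref{eq:ASFH} holds for all $y>0$ once $L\ge L_0(d,\rho)$, and $E$ is localized.

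Conversely, let $E$ be localized. For $x\in\mathcal B$, Eq.~\eqref{eq:geometric} gives
\begin{equation}
\cG^{\mathcal B}_{0x}=\cG^\circ_{0x}-\sum_{(u,u')\in\partial}\cG^\circ_{0u'}\,\cG^{\mathcal B}_{ux}.
\end{equation}
By the Cauchy-Schwarz inequality and Eqs.~\eqref{eq:loc} and \eqref{eq:apriori},
\begin{equation}\label{eq:boxdecay}
\av{|\psi_y(x)|^{s/2}}\le A^{1/2}e^{-\mu|x|/2}+|\partial|(AC_s)^{1/2}e^{-\mu L/2}\le Ce^{-\mu|x|/4},
\end{equation}
with $C$ independent of $L$ and $y$.

We pass to second moments with Graf's inequality\cite{Graf}
\begin{equation}\label{eq:Graf}
y\av{|\psi_y(x)|^2}\le C'\av{|\psi_y(x)|^t},\qquad0<t<1 .
\end{equation}
Its short proof shows that $C'$ does not depend on the region. Write $\psi_y(0)=1/(\zeta-V_0)$ and $\psi_y(x)=b/(\zeta-V_0)$, where $b$ and $\zeta$ are independent of $V_0$. The identity $y\|\psi_y\|^2=|\Im\psi_y(0)|$ gives $y|b|^2\le\Im\zeta$ and $y\le\Im\zeta$. Hence $y|b|^2\le|b|^t\,\Im\zeta$. Equation~\eqref{eq:Graf} follows because $\rho$ is bounded and has bounded support, so that
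\begin{equation}
\int\frac{\Im\zeta\,\rho(V)\,dV}{|\zeta-V|^2}\le\frac{\rm const}{1+|\zeta|}\le C'\int\frac{\rho(V)\,dV}{|\zeta-V|^t}.
\end{equation}

Equations~\eqref{eq:boxdecay} and \eqref{eq:Graf} give, uniformly in $y>0$,
\begin{equation}
W(y)\le CC'\sum_x\sinh^2(|x|/\ell)\,e^{-\mu|x|/4}=O(\ell^{-2}).
\end{equation}
We use this for $y\le1$ and Eq.~\eqref{eq:largey} for $y\ge1$. Then $F(E,0)=O(\ell^{-2})$, so $\eta_L(E)=0$ for all large $L$. Equation~\eqref{eq:Graf} on the whole lattice also gives $\sigma^\circ(E)=0$.

\emph{There is $L_0(d,\rho)$ such that the following statements are equivalent: $E$ is localized; the self-consistent local vertex vanishes at $E$ for one $L\ge L_0$; and $D_L(E)=0$ for all sufficiently large $L$.}

For $L\ge L_0$ the approximate insulating phase thus lies inside the exact localized region, and these phases exhaust that region as $L$ grows. If the exact model has both localized and other energies, every sufficiently large cluster shows a transition. According to Ref.~\onlinecite{OpenAI}, this is the case for weak uniform disorder in $d\ge3$.

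\subsection{Metallic phase}

It remains to show that self-consistency does not spoil the convergence of the conductivity. Let $0<\sigma^\circ(E)<\infty$. We claim that $\eta_L>\ell^{-3}$ for all large $L$.

Assume the contrary along a sequence $L\to\infty$. Then $F(E,\ell^{-3})\le1$, so $W(y)\le\ell^3$ for some $y\in[\ell^{-3},2\ell^{-3}]$. Set $R=\ell^{5/4}$. Since $r/\sinh(r/\ell)$ decreases with $r$, every site satisfies $|x|^2\le R^2+R^2S(x)^2/\sinh^2(R/\ell)$. With Eq.~\eqref{eq:Wegner} we get
\begin{equation}\label{eq:small}
y^2\av{\|X\psi_y\|^2}\le yR^2\left[\pi\rho_\infty+\frac{\ell^3}{\sinh^2(\ell^{1/4})}\right]=O(\ell^{-1/2}).
\end{equation}

By Eq.~\eqref{eq:geometric}, the exact wave emitted from the origin is $\psi_y+\cG^\circ\varphi$. Here $\varphi=Q\heps\,\psi_y$ is supported on $|x|=L+1$, and
\begin{equation}
\av{\|\varphi\|^2}\le\frac{4d^2\,W(y)}{y\sinh^2(L/\ell)},\qquad
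\|X\cG^\circ\varphi\|\le\left(\frac{L+1}y+\frac2{y^2}\right)\|\varphi\| .
\end{equation}
The contribution of $\cG^\circ\varphi$ to Eq.~\eqref{eq:Kubo} therefore decays faster than any power of $L$. Together with Eq.~\eqref{eq:small} this gives $\sigma^\circ(E,y)\to0$ while $y\to0$. This contradicts $\sigma^\circ(E)>0$ and proves the claim.

We now have $\ell^{-3}<\eta_L<8d/\ell$. Equation~\eqref{eq:finite} then gives
\begin{equation}
\sigma_L(E,\eta_L)=\sigma^\circ(E,\eta_L)+O(L^{-1/10}),\qquad
n_L(E,\eta_L)=n^\circ(E,\eta_L)+O(L^{-2/5}).
\end{equation}

\emph{At every energy with $0<\sigma^\circ(E)<\infty$, the self-consistent conductivity converges to $\sigma^\circ(E)$. If also $n^\circ(E)$ exists and is positive, then $D_L(E)\to D^\circ(E)$.}

The existence of these positive limits is the assertion of Ref.~\onlinecite{Gao} for an energy interval at weak disorder in $d=3$. None of our proofs depends on that work.

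\section{Conclusions}

Conservation of probability produces a diffusion pole, but it does not make the diffusion constant accurate. We restored the Ward identity at complex energies, where the correction has no small denominators, and returned to the real axis with a local vertex. This applies to any input and adds the error bound~\eqref{eq:error} to the program of Ref.~\onlinecite{JK}. With finite clusters as input, the resulting theories are conserving, causal and positive, and their static diffusion constants converge to the exact one. Self-consistency adds a continuous transition. The vanishing of the local vertex is then a necessary and sufficient criterion of exponential localization.

The results have several limits. For a general diagrammatic input we prove neither positivity nor the absence of zeros of $\mathcal N$ away from the diffusion pole. The local vertex acts only in the electron-hole channel, so the Cooper pole is cut off at the rate $2\eta$, and the symmetry between the two channels returns only for $\eta\to0$. Our construction therefore does not address the obstruction argued in Ref.~\onlinecite{JKcausal}, which assumes that symmetry. The criterion concerns the vertex of the approximate theory, not the exact irreducible vertex. We do not prove that $\sigma^\circ(E)$ exists. At energies that are not localized but have $\sigma^\circ(E)=0$, convergence is shown only for the prescribed rate of Sec.~V\,A. The powers of $L$ in our estimates are not optimized, and we make no claim about critical exponents. Whether they can be extracted from the dependence of Eq.~\eqref{eq:SC} on $\ell$ remains open.

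\end{document}
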